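\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{Assortment Optimization under Mixed Logit:\\ A Threshold between Three and Four Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assortment optimization under the latent class logit model has an approximation scheme when the number of customer segments is constant, and is hard to approximate in general. In applications, however, utilities are linear in a few product attributes. We show that approximability has a sharp threshold in the number of attributes. With three attributes and any number of segments, there is a quasi-polynomial time approximation scheme whenever the utilities and the ratio of the largest to the smallest revenue are quasi-polynomially bounded. The scheme covers traditional assortments, refined assortments, discrete pricing and cardinality constraints. With four attributes, every constant factor is NP-hard to achieve, even for a constant revenue ratio, and the guarantee of revenue-ordered assortments is optimal up to a fixed power. This hardness depends on the taste distribution. For normal or log-concave tastes of arbitrary variance, we give a polynomial time additive approximation scheme for any fixed number of attributes.
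\end{abstract}

\section{Introduction}

The mixed logit is the standard model of substitution in a population with heterogeneous tastes (Berry et al., 1995). Its finite version, the latent class multinomial logit (LC-MNL), can approximate any random utility model (McFadden and Train, 2000). A firm that has estimated such a model must still decide what to offer. In the traditional assortment optimization problem (TAOP), each product is either offered or withheld. In the refined assortment optimization problem (RAOP) of Berbeglia, Flores and Gallego (2021), a product may also be offered at a reduced utility, for instance with a delay or a fare restriction. Those authors showed that, with $n$ products and $m$ segments, refinement can multiply revenue by $\min\{m,n\}$. They proposed heuristics, and left discrete refinement sets and cardinality constraints for future research.

The theory of these problems is mostly stated in terms of $m$. The TAOP is NP-hard for two segments (Rusmevichientong et al., 2014). It has an approximation scheme whose running time is exponential in $m$, and it is hard to approximate within $m^{1-\epsilon}$ (D\'esir et al., 2022). The approximation scheme for pricing of van de Geer and den Boer (2022) is also exponential in $m$. For many segments there are schemes for special structures, such as nested consideration sets (Feldman and Topaloglu, 2018), and exact methods based on integer programming (\c{S}en et al., 2018; Khalid and Sturt, 2025; Zhu et al., 2026). The main general guarantee belongs to revenue-ordered assortments. If $\alpha$ is the ratio of the smallest to the largest revenue, they are within a factor $1+\ln(1/\alpha)$ of optimal, both for the TAOP (Berbeglia and Joret, 2020) and for the RAOP (Berbeglia et al., 2021).

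The known inapproximability results allow an arbitrary table of utilities. Estimated models usually have more structure. Products are described by a few attributes, and segments differ in how they weigh them, so the utility matrix has low rank (see, e.g., Kallus and Udell, 2020). The number of segments can nevertheless be huge, as when each segment is a simulation draw. We ask whether a small number of attributes makes near-optimal decisions computable for every $m$.

\subsection{Contributions}

Let $d$ be the number of attributes. Our results are the following.

\begin{itemize}
\item For $d\le3$ we give a quasi-polynomial time approximation scheme, provided the utilities and $1/\alpha$ are quasi-polynomially bounded. Its running time is linear in $m$. It applies to the TAOP, to the RAOP with discrete or continuous refinement sets, and to pricing from finite menus, all with a cardinality constraint. We know of no earlier approximation scheme for these problems that allows many segments with arbitrary tastes for even one attribute (Section~\ref{sec:three}).
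\item For $d=4$ it is NP-hard to approximate the TAOP or the RAOP within $(\ln(1/\alpha))^{\gamma}$, for some absolute $\gamma>0$ and every small constant $\alpha$. For larger constants $d$, the exponent approaches one under randomized reductions. We also show that for $d=3$ the condition on $\alpha$ cannot be dropped (Section~\ref{sec:hard}).
\item If tastes are normal, or more generally log-concave, there is a polynomial time additive approximation scheme for every fixed $d$. The variance of tastes is not restricted (Section~\ref{sec:smooth}).
\end{itemize}

Our algorithm follows the separator method of Adamaszek and Wiese (2013). The idea of separating a weighted sample of the optimal solution is from Har-Peled (2014); see also Pilipczuk et al.\ (2018). The closest geometric results concern covering points by halfspaces, which has a quasi-polynomial scheme in $\mathbb R^3$ (Mustafa et al., 2015) and is APX-hard in $\mathbb R^4$ (Chan and Grant, 2014). Chalermsook et al.\ (2012) showed that few attributes help in a pricing model with screening rules. The new difficulty under logit choice is that every product competes for every segment, so no separator makes the two sides independent. We show that their whole interaction is captured by polylogarithmically many counts.

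\section{Model}\label{sec:model}

Let $N=\{1,\ldots,n\}$ be the products and $M=\{1,\ldots,m\}$ the segments. Product $i$ has revenue $r_i>0$ and attribute vector $a_i\in\mathbb Q^d$. Segment $j$ has weight $\theta_j>0$, taste vector $\beta_j\in\mathbb Q^d$ and outside utility $c_j$. The weights sum to one. Put $u_{ij}:=\beta_j\cdot a_i-c_j$ and $v_{ij}:=\exp(u_{ij})$. A refined assortment $x\in[0,1]^n$ earns
$$R(x):=\sum_{j\in M}\theta_j\frac{\sum_{i\in N}r_ix_iv_{ij}}{1+\sum_{i\in N}x_iv_{ij}}.$$
The RAOP maximizes $R(x)$ subject to $x_i\in\Theta_i$, where $\{0,1\}\subseteq\Theta_i\subseteq[0,1]$ is a finite union of points and closed intervals. We also allow a limit $\kappa\ge1$ on the number of positive coordinates. The TAOP is the case $\Theta_i=\{0,1\}$. Without a cardinality limit, we write $\cR^*$ for the value of the TAOP and $\bar\cR$ for the value when every $\Theta_i=[0,1]$. Every other RAOP has a value between these two.

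An attribute $l$ is \emph{vertical} if $\beta_{jl}\ge0$ for all $j$, and \emph{common} if $\beta_{jl}=1$ for all $j$. Refinement adds $\ln x_i$ to a common attribute. Hence, whenever some $\Theta_i\neq\{0,1\}$, we require the first of the $d$ attributes to be common. Thus $d=3$ allows an arbitrary intercept for each product, two random coefficients, and a random outside utility, with any finitely supported joint distribution. For the TAOP it also allows every utility matrix of rank three.

We use the parameters
$$\alpha:=r_{\min}/r_{\max},\qquad B:=\max\{2,\max_{i,j}|u_{ij}|\}.$$
Note that $B$ bounds the \emph{logarithms} of the attractions $v_{ij}$. It is polynomial whenever the attractions can be written with polynomially many bits. Running times count arithmetic operations, including $\exp$ and $\ln$.

Refinement can be very valuable even with two attributes.

\begin{example}
Let $m=n$, $r_i=2^i$, $\theta_j\propto2^{-j}$, $y_i=4^{-i}$ and $u_{ij}=\sigma(4y_i^2-(y_i-y_j)^2)$. This instance has $d=2$, with $\beta_j=(1,y_j)$. As $\sigma\to\infty$, segment $j$ accepts exactly the products $i\le j$ and prefers smaller indices. Before normalizing the weights, every traditional assortment then earns at most $2$. Setting $\ln x_i=-15\sigma y_i^2/4$ makes product $i$ acceptable to segment $i$ only, and earns $n$. So all traditional assortments, including the revenue-ordered ones, lose a factor of order $\ln(1/\alpha)$.
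\end{example}

It is convenient to treat all our problems as cases of one \emph{menu problem}. Each product comes in finitely many \emph{versions}, and $V$ is the set of all versions. Version $s$ has its own $a_s$ and $r_s$, and we define $u_{sj}$, $v_{sj}$, $\alpha$ and $B$ as before. We assume that the versions of one product differ only in revenue and in vertical attributes, and that their attribute vectors are totally ordered coordinatewise. A \emph{menu} is a set $S\subseteq V$ with at most one version of each product. The goal is to maximize
$$R(S):=\sum_{j\in M}\theta_j\frac{\sum_{s\in S}r_sv_{sj}}{1+\sum_{s\in S}v_{sj}}$$
over menus with $|S|\le\kappa$. We denote the optimal value by $\OPT$.

The TAOP has one version per product. In joint assortment and pricing, a version is a price, and the negative of the price is a vertical attribute. Delivery delays are modeled in the same way. In both cases the sensitivity may vary across segments.

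\section{An Approximation Scheme for Three Attributes}\label{sec:three}

Throughout this section $d=3$, since smaller dimensions can be padded with zeros. We first show that a small part of a menu suffices to split products and segments into two markets. We then show that each market needs only a short summary of what is offered outside it. The algorithm enumerates splits and summaries recursively.

\subsection{Splitting the Market}

Let $C:=\{\beta\in\mathbb R^3:\beta_l\ge0\text{ for all vertical }l\}$. This convex cone is a union of closed orthants, and it contains every $\beta_j$. For a non-empty menu $T$, let $\phi_T(\beta):=\max_{p\in T}\beta\cdot a_p$.

\begin{lemma}\label{lem:fan}
Given $T$, one can compute in polynomial time a planar graph $G_T$ on at most $16|T|$ points of $C$, and at most $32|T|$ triangles of $G_T$, with the following properties.
\begin{enumerate}
\item[(a)] The cones spanned by the triangles cover $C$. Each triangle has a \emph{leader} $p\in T$ such that $\phi_T(\beta)=\beta\cdot a_p$ on its cone.
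\item[(b)] For each $s\in V$, the \emph{conflict set} $X(s):=\{\text{vertices }y: y\cdot a_s>\phi_T(y)\}$ is empty or induces a connected subgraph.
\item[(c)] The conflict sets of the versions of one product are nested.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p_0\in T$ and let
$$g(\beta):=\phi_T(\beta)-\beta\cdot a_{p_0}+\|\beta\|_1=\max_{p\in T,\ \sigma\in\{\pm1\}^3}\beta\cdot(a_p-a_{p_0}+\sigma).$$
Since $g(\beta)\ge\|\beta\|_1$, the set $\{g\le1\}$ is a polytope with the origin in its interior. It has at most $8|T|$ facets, and hence at most $16|T|$ vertices by Euler's formula. On the cone over the facet given by $(p,\sigma)$, the non-negative quantities $\phi_T(\beta)-\beta\cdot a_p$ and $\|\beta\|_1-\sigma\cdot\beta$ sum to zero. So $p$ is a leader there, and the cone lies in one orthant. Triangulate the facets by diagonals and keep the triangles that lie in $C$. Their vertices and edges form $G_T$, and (a) holds.

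For (b), let $y,y'\in X(s)$. The function $f(\beta):=\beta\cdot a_s-\phi_T(\beta)$ is concave, so it is positive on the line segment $[y,y']\subseteq C$. In particular $[y,y']$ avoids the origin. Each $\beta\in[y,y']$ therefore lies in the relative interior of the cone over exactly one vertex, edge or triangle, which we call its carrier. As $f$ is linear on that cone, the carrier has a vertex in $X(s)$. Its vertices are pairwise adjacent, so it meets exactly one component of $X(s)$. The carriers of points near $\beta$ contain the carrier of $\beta$. Hence this component is locally constant along $[y,y']$, and $y$ and $y'$ lie in the same component.

Finally, if $s,s'$ are versions of one product with $a_s\ge a_{s'}$, then $y\cdot a_s\ge y\cdot a_{s'}$ for all $y\in C$. This gives (c).
\end{proof}

A \emph{cut} consists of a non-empty menu $T$ and a partition $Y_0,Y_1,Y_2$ of the vertices of $G_T$ with no edge between $Y_1$ and $Y_2$. It divides versions and segments as follows.

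A version is \emph{discarded} if its conflict set meets $Y_0$, or if a different version of its product is in $T$. By Lemma~\ref{lem:fan}(b), every remaining conflict set lies inside $Y_1$ or inside $Y_2$. A product is on side $b\in\{1,2\}$ if one of its remaining versions has a non-empty conflict set inside $Y_b$. By Lemma~\ref{lem:fan}(c), no product is on both sides. Let $V_b$ consist of the remaining versions of the products on side $b$, and let $V_0$ consist of all other remaining versions. Then $T\subseteq V_0$, and $V_0,V_1,V_2$ involve disjoint sets of products.

Assign each segment $j$ to a triangle $\Delta(j)$ whose cone contains $\beta_j$. Put $j$ in $M_1$ if $\Delta(j)$ has a vertex in $Y_1$, and in $M_2$ otherwise. No triangle meets both $Y_1$ and $Y_2$, so
\begin{equation}\label{eq:dom}
j\in M_b,\quad s\in V_0\cup V_{3-b}\qquad\Longrightarrow\qquad X(s)\cap\Delta(j)=\emptyset .
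\end{equation}

\begin{lemma}\label{lem:cut}
For every $\eta\in(0,1)$ there is $t=O(\eta^{-4})$ such that the following holds. For every non-empty menu $S$ with positive weights $w_s$, there is a cut with $T\subseteq S$ and $|T|\le t$ that discards members of $S$ of total weight at most $\eta\,w(S)$ and satisfies $|S\cap V_b|\le\frac23|S|$ for $b=1,2$.
\end{lemma}

\begin{proof}
We use two classical results. First, for $\xi\le1/2$, every finite weighted set in $\mathbb R^3$ has a subset of size $O(\xi^{-1}\log\xi^{-1})$ that meets every open halfspace holding more than a $\xi$ fraction of the weight (Haussler and Welzl, 1987). Second, a planar graph with $k$ vertices and non-negative vertex costs has a partition $Y_0,Y_1,Y_2$ with no edge between $Y_1$ and $Y_2$, with $|Y_0|\le\sqrt{8k}$, and with at most two thirds of the cost in each of $Y_1$ and $Y_2$ (Lipton and Tarjan, 1979).

Let $T\subseteq S$ be given by the first result, applied to the points $a_s$. For each vertex $y$ of $G_T$, the halfspace $\{a:y\cdot a>\phi_T(y)\}$ misses $T$. So the versions $s\in S$ with $y\in X(s)$ weigh at most $\xi w(S)$.

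For each $s\in S$ whose product has a version with a non-empty conflict set, place one unit of cost on a vertex of the smallest such set. Now apply the second result. If $s\in V_b$ with $b\in\{1,2\}$, then its unit lies in $Y_b$ by Lemma~\ref{lem:fan}(c). Hence $|S\cap V_b|\le\frac23|S|$.

Since $S$ is a menu containing $T$, a member of $S$ is discarded only if its conflict set meets $Y_0$. These members weigh at most $|Y_0|\,\xi w(S)=O(\sqrt{\xi\log\xi^{-1}})\,w(S)$. Taking $\xi$ to be a small multiple of $\eta^3$ completes the proof.
\end{proof}

\subsection{Summarizing Competition across a Cut}

By \eqref{eq:dom}, a segment weakly prefers its leader to each remaining version outside its own market. Together those versions may still take most of its demand, so they cannot be ignored. The next lemma groups them into few classes.

Fix $\delta\in(0,1/4)$ and let $L:=\ln(n/(\alpha\delta))$. Round each revenue down to the form $r_{\min}e^{k\delta}$ with $k$ an integer. This costs a factor of at most $e^{\delta}$, leaves $O(L/\delta)$ distinct revenues, and preserves $r_{\min}\ge\alpha r_{\max}$. From now on $R$ and $\OPT$ refer to the rounded revenues.

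\begin{lemma}\label{lem:types}
Let $\Delta$ be a triangle of a cut, with leader $p$. The versions $s$ with $X(s)\cap\Delta=\emptyset$ can be partitioned into $O((L/\delta)^4\log^3(B/\delta))$ \emph{classes}. All versions in a class $Q$ have the same revenue $r_Q$, and one can compute numbers $\hat v_{Qj}$ such that
$$v_{sj}\le\hat v_{Qj}\le e^{4\delta}v_{sj}+\frac{\alpha\delta}{n}v_{pj}\qquad\text{whenever }s\in Q\text{ and }\Delta(j)=\Delta .$$
\end{lemma}

\begin{proof}
We may assume that some segment is assigned to $\Delta$. Let $y_1,y_2,y_3$ be the vertices of $\Delta$. For each such segment write $\beta_j=\sum_k\lambda_{jk}y_k$ with $\lambda_{jk}\ge0$. Put $\Lambda_k:=\max_j\lambda_{jk}$ and $\mu_{jk}:=\lambda_{jk}/\Lambda_k\in[0,1]$, where $0/0:=0$. If $X(s)\cap\Delta=\emptyset$, then
$$g_k(s):=\Lambda_k\,y_k\cdot(a_p-a_s)\ge0\qquad\text{and}\qquad u_{pj}-u_{sj}=\sum_{k=1}^3\mu_{jk}g_k(s).$$
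All three terms are non-negative. Choosing $j$ with $\mu_{jk}=1$ therefore shows that $g_k(s)\le2B$ (if $\Lambda_k=0$, then $g_k(s)=0$).

Round $g_k(s)$ down to a point $\hat g_k(s)$ of the grid $\{0\}\cup\{\delta(1+\delta/L)^l:l=0,1,\ldots\}$. Only $O((L/\delta)\log(B/\delta))$ grid points occur. Group the versions by $(r_s,\hat g_1(s),\hat g_2(s),\hat g_3(s))$.

For $s$ in class $Q$, let $z:=u_{pj}-u_{sj}$, $\hat z:=\sum_k\mu_{jk}\hat g_k(s)$ and $\hat v_{Qj}:=v_{pj}e^{-\hat z}$. Then $\hat z\le z\le\hat z+\delta\hat z/L+3\delta$, and in particular $v_{sj}\le\hat v_{Qj}$. If $\hat z\le L$, then $\hat v_{Qj}\le e^{4\delta}v_{sj}$. Otherwise $\hat v_{Qj}\le e^{-L}v_{pj}=(\alpha\delta/n)v_{pj}$.
\end{proof}

We call numbers $\hat v_{sj}$, $s\in S$, \emph{accurate} for a menu $S$ if
$$v_{sj}\le\hat v_{sj}\le e^{4\delta}v_{sj}+\frac{\alpha\delta}{n}\max_{p\in S}v_{pj}.$$

\begin{lemma}\label{lem:accurate}
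Replacing the $v_{sj}$ by accurate numbers multiplies $R(S)$ by a factor in $[e^{-5\delta},e^{5\delta}]$.
\end{lemma}

\begin{proof}
Fix $j$. The additive terms raise the numerator by at most $\alpha\delta r_{\max}\max_{p\in S}v_{pj}\le\delta\sum_{s\in S}r_sv_{sj}$. They raise the denominator by at most $\delta\sum_{s\in S}v_{sj}$. So both are multiplied by factors between $1$ and $e^{4\delta}+\delta\le e^{5\delta}$.
\end{proof}

\subsection{The Algorithm and its Performance Guarantee}

Given $\epsilon\in(0,1)$, set $\delta:=\epsilon/22$, $H:=\lfloor\log_{3/2}n\rfloor+1$ and $\eta:=\epsilon/(2H)$. Take $t$ from Lemma~\ref{lem:cut}.

A call of the procedure below receives versions $I\subseteq V$, segments $J\subseteq M$, and a depth $h$. For each $j\in J$ it receives numbers $A_j$ and $D_j$, which record the parts of the numerator and denominator decided elsewhere. It also receives a list $\cQ$ of subsets of $V$ with integer \emph{quotas} $q(Q)$. A menu $S$ meets the quotas if $|S\cap Q|=q(Q)$ for all $Q\in\cQ$.

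\begin{center}{\bf SPLIT$(I,J,A,D,\cQ,q,h)$}\end{center}
\begin{enumerate}
\item If all quotas are zero, the empty menu is a candidate, with value $\sum_{j\in J}\theta_jA_j/D_j$.
\item If $h\ge1$, enumerate all cuts with $T\subseteq I$ and $|T|\le t$. For each cut, obtain $\cQ'$ by appending to $\cQ$ the set $T$ and the classes of all triangles. Enumerate all $q_0,q_1,q_2:\cQ'\to\{0,\ldots,n\}$ such that $q_0(T)=|T|$ and $q_0+q_1+q_2=q$ on $\cQ$. For each choice:
\begin{enumerate}
\item Find a menu $S_0\subseteq I\cap V_0$ that meets the quotas $q_0$.
\item For $b=1,2$ and $j\in J\cap M_b$, set
\begin{align*}
A_j'&:=A_j+\textstyle\sum_Q\big(q_0(Q)+q_{3-b}(Q)\big)\,r_Q\hat v_{Qj},\\
D_j'&:=D_j+\textstyle\sum_Q\big(q_0(Q)+q_{3-b}(Q)\big)\,\hat v_{Qj},
\end{align*}
where $Q$ ranges over the classes of $\Delta(j)$.
\item For $b=1,2$, obtain $S_b$ from SPLIT$(I\cap V_b,J\cap M_b,A',D',\cQ',q_b,h-1)$.
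\item If all three menus exist, $S_0\cup S_1\cup S_2$ is a candidate. Its value is the sum of the values of the two calls.
\end{enumerate}
\item Return a candidate of largest value together with that value. Fail if there is no candidate.
\end{enumerate}

The algorithm calls SPLIT with $I=V$, $J=M$, $A_j=0$, $D_j=1$, $\cQ=\{V\}$ and $h=H$, once for each quota $q(V)\in\{0,\ldots,\min\{\kappa,n\}\}$. It outputs the returned menu of largest value.

\begin{theorem}\label{thm:main}
For $d\le3$ and $\epsilon\in(0,1)$, a feasible menu with revenue at least $1-\epsilon$ times the optimum can be found deterministically in time
$$m\cdot\exp\Big(\big(\epsilon^{-1}\log(|V|B/\alpha)\big)^{O(1)}\Big).$$
The same holds, with $n$ in place of $|V|$, for the TAOP and for the RAOP with any sets $\Theta_i$ and any cardinality limit.
\end{theorem}

\begin{proof}
An \emph{execution} of a call selects either Step 1, or one choice in Step 2 together with any valid $S_0$ and executions of the two recursive calls. It produces a menu and a value. The value does not depend on which valid $S_0$ is used, and the two recursive calls do not interact. So SPLIT returns an execution of largest value.

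\emph{Values are accurate.} We claim that every execution produces a menu $S\subseteq I$ that meets the quotas, and that its value is
\begin{equation}\label{eq:value}
\sum_{j\in J}\theta_j\frac{A_j+\sum_{s\in S}r_s\hat v_{sj}}{D_j+\sum_{s\in S}\hat v_{sj}}
\end{equation}
for some numbers $\hat v_{sj}$ that are accurate for $S$. This is clear for Step 1. For Step 2 we use induction on $h$. The union $S$ is a menu because $V_0,V_1,V_2$ involve disjoint products. It meets the quotas because $q_0+q_1+q_2=q$.

Let $j\in J\cap M_b$. By \eqref{eq:dom}, each $s\in S_0\cup S_{3-b}$ lies in one class $Q$ of $\Delta(j)$, and we put $\hat v_{sj}:=\hat v_{Qj}$. The quota $q_0(T)=|T|$ forces the leader of $\Delta(j)$ into $S$, so these numbers are accurate by Lemma~\ref{lem:types}. Since $S_0$ and $S_{3-b}$ meet their quotas, Step 2(b) adds exactly the terms of these versions to $A_j$ and $D_j$. The terms for $s\in S_b$ come from the induction hypothesis, and they remain accurate for $S\supseteq S_b$. This proves \eqref{eq:value}.

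By Lemma~\ref{lem:accurate}, the value of every execution of an initial call is within a factor $e^{5\delta}$ of the revenue of its menu.

\emph{Some execution is nearly optimal.} Let $S^*$ be optimal, and let $w_s$ be the revenue that $s$ earns in $S^*$. We build a binary tree whose root has $I=V$. A node with $S^*\cap I=\emptyset$ is a leaf. At any other node we apply Lemma~\ref{lem:cut} to $S^*\cap I$, and create the children $I\cap V_1$ and $I\cap V_2$. The tree has depth at most $H$, because $(2/3)^Hn<1$.

The sets $I$ at a given depth are disjoint, so the members of $S^*$ discarded at that depth weigh at most $\eta\OPT$. Let $S'$ consist of the members that are never discarded. Removing versions from a menu only raises the sales of the others. Hence
$$R(S')\ge\sum_{s\in S'}w_s\ge(1-\eta H)\OPT=(1-\epsilon/2)\OPT .$$
At each internal node choose its cut, the quotas $q_b(Q):=|S'\cap I\cap V_b\cap Q|$, and $S_0:=S'\cap I\cap V_0$. These choices are valid, because $T\subseteq S^*\cap I\cap V_0\subseteq S'$ and no member of $S'\cap I$ is discarded. At the leaves all quotas are zero. This is an execution of the initial call with $q(V)=|S'|$, and it produces $S'$.

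The output $S$ therefore satisfies $R(S)\ge e^{-10\delta}R(S')$. Including the rounding of revenues, the guarantee is $e^{-11\delta}(1-\epsilon/2)\ge1-\epsilon$.

\emph{Running time.} Each level of the recursion appends $T$ and the classes of at most $32t$ triangles. So every list has length at most $Z=(\epsilon^{-1}\log(nB/\alpha))^{O(1)}$. Step 2(a) is a dynamic program that scans the products and stores the attainable count vectors, of which there are at most $(n+1)^Z$. Step 2 has at most $(|V|+1)^t\,3^{16t}(n+1)^{3Z}$ choices, and the depth is $H=O(\log n)$. This gives the stated bound.

\emph{The RAOP.} Offering the most expensive product alone earns at least $r_{\max}e^{-B}/2$, while product $i$ earns at most $r_{\max}x_ie^B$. So setting to zero every $x_i<x_{\min}:=\delta e^{-2B}/(2n)$ loses at most a $\delta$ fraction of the optimum. For each integer $l\ge0$ such that $[e^{-(l+1)\delta},e^{-l\delta}]$ meets $\Theta_i\cap[x_{\min},1]$, create a version of product $i$ whose common attribute is lowered by $l\delta$. There are $O((B+\log(n/\delta))/\delta)$ versions per product, and their utilities are $O(B+\log(n/\delta))$ in absolute value. Passing between a menu and a refined assortment with coordinates in the corresponding intervals changes revenue by a factor of at most $e^{2\delta}$. The claim follows after rescaling $\epsilon$.
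\end{proof}

\section{Hardness Bounds}\label{sec:hard}

We now show that Theorem~\ref{thm:main} fails with a fourth attribute, and that it needs its dependence on $\alpha$. Like Aouad et al.\ (2018) and D\'esir et al.\ (2022), we encode independent sets by letting cheap products cannibalize expensive ones. We amplify the gap with lexicographic products of graphs, a classical device (Garey and Johnson, 1979). What is new is that both steps can be carried out in a fixed dimension. In this section we do not normalize the weights $\theta_j$, since a common factor does not affect approximation ratios.

\subsection{Bounds for Four or More Attributes}

A digraph has \emph{$K$ layers} if its vertices have labels $\ell(i)\in\{0,\ldots,K-1\}$ that increase strictly along arcs. Let $\iota(G)$ be the independence number of the underlying graph. With $n$ vertices and $K$ layers, $\iota(G)\ge n/K$.

Let $D:=d-1$. A \emph{realization} of $G$ with $d$ attributes assigns to each vertex $i$ integer vectors $a_i=(z_i,b_i)$ and $\beta_i=(1,\tau_i)$, with $b_i,\tau_i\in\mathbb Z^D$, such that
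$$\Gamma(i,j):=\beta_j\cdot(a_i-a_j)\ \begin{cases}\ge1&\text{if }i\to j,\\ \le-1&\text{for all other }i\ne j.\end{cases}$$
It has \emph{size} $W$, a positive integer, if $|z_i|\le W^2$ and $\|b_i\|_\infty,\|\tau_i\|_\infty\le W$ for all $i$.

\begin{lemma}\label{lem:revenue}
Suppose $G$ has $n\ge2$ vertices, $K\ge2$ layers, and a realization of size $W$ with $d$ attributes. Then there is an LC-MNL instance with $d$ attributes, $m=n$, $\ln(1/\alpha)\le K\ln K$ and $B=O(DW^2(\log n+K\log K))$, such that
$$\iota(G)/3\le\cR^*\le\bar\cR\le4\iota(G).$$
\end{lemma}

\begin{proof}
Each vertex is both a product and a segment. Let $r_i:=K^{\ell(i)}$, $\theta_j:=1/r_j$ and $u_{ij}:=\sigma\Gamma(i,j)$, where $\sigma:=\lceil\ln(n^2K^K)\rceil$. These utilities come from attributes $\sigma a_i$, tastes $\beta_j$ and outside utilities $\sigma\beta_j\cdot a_j$. We have $v_{jj}=1$, $v_{ij}\ge e^\sigma$ if $i\to j$, and $v_{ij}\le e^{-\sigma}$ for all other $i\neq j$.

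If an independent set is offered, each of its segments buys its own product with probability at least $1/(2+ne^{-\sigma})\ge1/3$. As $\theta_jr_j=1$, this gives the lower bound.

For the upper bound take any $x\in[0,1]^n$, and call $i$ \emph{active} if $x_i\ge1/n$. The active vertices with no active in-neighbor form an independent set $U$. Consider the contribution of segment $j$ to $R(x)$. Its in-neighbors have revenues at most $r_j/K$, so together they contribute at most $1/K$. The other products $i\ne j$ contribute at most $nK^Ke^{-\sigma}\le1/n$. Product $j$ contributes at most $1$. If $j\notin U$ it contributes at most $1/n$, because either $x_j<1/n$ or the denominator exceeds $e^\sigma/n\ge n$. Hence $R(x)\le n/K+1+|U|+1\le4\iota(G)$.
\end{proof}

Let $F$ be a cubic graph, and name the endpoints of each edge $k$ as $p_k$ and $q_k$. Replace the edge by two new vertices $k',k''$ and the arcs
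$$p_k\to k',\qquad k'\to k'',\qquad q_k\to k''.$$
The resulting digraph $G_F$ has three layers. Every edge has been subdivided twice, so $\iota(G_F)=\iota(F)+|E(F)|$. Independent set in cubic graphs has an NP-hard constant gap (Arora et al., 1998; Alimonti and Kann, 2000), and $|E(F)|\le6\iota(F)$. Hence there is $c>0$ such that, given $F$ and a number $g$,
\begin{equation}\label{eq:gap}
\text{it is NP-hard to distinguish }\ \iota(G_F)\le g\ \text{ from }\ \iota(G_F)\ge(1+c)g .
\end{equation}
The next lemma uses the moment curve, as in the classical construction of neighborly polytopes.

\begin{lemma}\label{lem:base}
$G_F$ has a realization of polynomial size with four attributes. For fixed $\Delta\ge1$, every digraph with in-degrees at most $\Delta$ has a realization of polynomial size with $2\Delta+2$ attributes.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices of $G_F$. Identify the vertices of $F$ and the vertices $k'$ with distinct integers in $\{1,\ldots,n\}$, and call them \emph{numbered}. Let $P(t):=(-2n^2t^4,t,t^2,t^3)$. Put $a_t:=2P(t)$ for numbered $t$, and $a_{k''}:=P(k')+P(q_k)-(1,0,0,0)$.

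An integer quartic $f$ with leading coefficient $-2n^2$ defines a taste vector $\beta=(1,\tau)$ with $\beta\cdot P(t)=f(t)-f(0)$. Up to an additive constant, this vector gives the score $2f(t)$ to a numbered vertex $t$, and the score $f(k')+f(q_k)-1$ to $k''$. We choose the quartics as follows.
\begin{itemize}
\item For a vertex $w$ of $F$, let $f(t)=-2n^2(t-w)^4$. Then $w$ scores $0$ and every other vertex has a negative score.
\item For $k'$, let $f(t)=-2n^2(t-k')^2(t-p_k)^2+(t-k')^2$. Then $f(k')=0$, $1\le f(p_k)\le n^2$, and $f\le-n^2$ at all other integers. No pair $\{l',q_l\}$ equals $\{k',p_k\}$, so every $l''$ has a negative score. Thus $p_k$ scores above $k'$, and all other vertices score below it.
\item For $k''$, let $f(t)=-2n^2(t-k')^2(t-q_k)^2$. Then $k'$ and $q_k$ score $0$, $k''$ scores $-1$, and all other vertices score less.
\end{itemize}
All scores are integers, so this is a realization.

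For the second claim, number all vertices and let $a_t:=(-2t^{2\Delta+2},t,\ldots,t^{2\Delta+1})$. A vertex $j$ with in-degree $\Delta_j$ receives the taste vector of the polynomial
$$f(t)=(t-j)^2-2(t-j)^{2(\Delta-\Delta_j+1)}\prod_{i\to j}(t-i)^2 .$$
It vanishes at $j$, is positive at the in-neighbors of $j$, and is negative at all other integers.
\end{proof}

The lexicographic product $G\circ\tilde G$ has an arc $(i,k)\to(j,l)$ if $i\to j$ in $G$, or if $i=j$ and $k\to l$ in $\tilde G$. Independence numbers multiply under this product, and so do numbers of layers. It does not require additional attributes.

\begin{lemma}\label{lem:product}
If $G$ and $\tilde G$ have realizations of sizes $W$ and $\tilde W$ with $d$ attributes, then $G\circ\tilde G$ has a realization of size $9DW^2\tilde W$ with $d$ attributes.
\end{lemma}

\begin{proof}
Let $\Lambda:=8DW\tilde W$, and set
$$b_{(i,k)}:=\Lambda b_i+\tilde b_k,\qquad\tau_{(i,k)}:=\Lambda\tau_i+\tilde\tau_k,\qquad z_{(i,k)}:=\Lambda^2z_i-\Lambda\,\tau_i\cdot\tilde b_k+\tilde z_k .$$
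These numbers obey the stated size bound. Expanding the inner products, the gap between $(i,k)$ and $(j,l)$ equals
$$\Lambda^2\,\Gamma(i,j)+\Lambda\big[(\tau_j-\tau_i)\cdot\tilde b_k+\tilde\tau_l\cdot(b_i-b_j)\big]+\tilde\Gamma(k,l).$$
If $i=j$, only $\tilde\Gamma(k,l)$ remains. If $i\ne j$, the first term has absolute value at least $\Lambda^2$. The second has absolute value at most $4D\Lambda W\tilde W=\Lambda^2/2$, and the third at most $4D\tilde W^2<\Lambda^2/2$. So the gap is a non-zero integer with the sign of $\Gamma(i,j)$.
\end{proof}

\begin{theorem}\label{thm:hard}
The following hold for the TAOP and for the RAOP with any sets $\Theta_i$, even with a common first attribute, $m=n$, polynomial $B$ and no cardinality limit.
\begin{enumerate}
\item[(a)] There is $\gamma>0$ such that, for every sufficiently small constant $\alpha_0>0$, approximation within a factor $(\ln(1/\alpha_0))^\gamma$ is NP-hard on instances with $d=4$ and $\alpha\ge\alpha_0$.
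\item[(b)] For $d=4$, unrestricted $\alpha$ and any $\epsilon>0$, no polynomial time algorithm achieves the factor $2^{(\log n)^{1-\epsilon}}$, unless NP has quasi-polynomial time algorithms.
\item[(c)] For every $\epsilon>0$ there is a constant $d$ for which (a) holds with $\gamma=1-\epsilon$, under randomized reductions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G^1:=G_F$, with $n_0$ vertices and a realization of size $W$, and let $G^{h}:=G_F\circ G^{h-1}$. Then $G^h$ has $n=n_0^h$ vertices, $K=3^h$ layers and independence number $\iota(G_F)^h$. By Lemmas~\ref{lem:base} and~\ref{lem:product}, it has a realization with four attributes and size at most $(27W^2)^h=n^{O(1)}$. Lemma~\ref{lem:revenue} turns the two cases of \eqref{eq:gap} into instances whose optimal revenues differ by a factor of at least $(1+c)^h/12$. These instances are built in time polynomial in $n$, and they satisfy $\ln(1/\alpha)\le K\ln K\le9^h$.

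For (a), take the largest $h$ with $9^h\le\ln(1/\alpha_0)$, and any positive $\gamma<\log_9(1+c)$. For (b), take $h=\lceil(\log n_0)^{2/\epsilon}\rceil$. Then $n$ is quasi-polynomial in $n_0$, and $h\ge(\log n)^{1-\epsilon/2}$.

For (c), Trevisan (2001) shows that, for all large constants $\Delta$, a gap of $\Delta/2^{O(\sqrt{\log\Delta})}$ in the independence number of graphs of maximum degree $\Delta$ is NP-hard under randomized reductions. Fix $\Delta$ so that this gap exceeds $(\Delta+1)^{1-\epsilon/2}$. Color the graph greedily with $\Delta+1$ colors and orient each edge toward its larger color. The same construction, now with $d=2\Delta+2$, has $K=(\Delta+1)^h$ layers and a gap of at least $K^{1-\epsilon/2}/12$. Take the largest $h$ with $K\ln K\le\ln(1/\alpha_0)$.
\end{proof}

The instances in part (a) have constant $\alpha$ and polynomial $B$. So Theorem~\ref{thm:main} cannot extend to four attributes, even with a constant factor in place of $1-\epsilon$, unless NP has quasi-polynomial time algorithms.

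\subsection{Bounds for Unrestricted Revenue Ratios}

If revenues differ exponentially, a product can earn its revenue from a segment that almost never buys it. This is enough to make three attributes hard.

\begin{proposition}\label{prop:alpha}
For $d=3$, polynomial $B$ and unrestricted $\alpha$, the TAOP and the RAOP are NP-hard to approximate within some constant factor larger than one.
\end{proposition}

\begin{proof}
Label the vertices of $F$ by $10,20,\ldots,10|V(F)|$. Give the edges $k$ with $q_k=q$ distinct labels from $\{q+1,q+2,q+3\}$. Let $L:=10|V(F)|+10$. Each of the $n$ vertices of $G_F$ is a product and a segment, with the following data.
$$\begin{array}{c|cccc}
i&z_i&b_i&\tau_i&c_i\\\hline
w\in V(F)&-w^2&(2w,0)&(L+w,\,-L)&20L^2\\
k'&-k^2&(0,2k)&(p_k,\,k-L)&p_k^2-\frac12\\[2pt]
k''&-20L^2&(0,2k+2L)&\big(\frac{k^2+q_k^2}{2q_k},\,k\big)&k^2-\frac12
\end{array}$$
Let $U(i,j):=z_i+\tau_j\cdot b_i-c_j$. Write $y$ for the first coordinate of $\tau_{k''}$, so that $q_k<y<q_k+4$. Then
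\begin{gather*}
U(w,k')=\tfrac12-(w-p_k)^2,\qquad U(l',k'')=\tfrac12-(l-k)^2,\\
U(w,k'')=\tfrac12+(y-q_k)^2-(y-w)^2,
\end{gather*}
and all other values of $U$ are below $-1$. Thus $U(i,j)=1/2$ if $i\to j$, and $U(i,j)\le-1/2$ otherwise, including when $i=j$.

The convex function $\psi(y_1,y_2):=(\max\{y_1-L,0\})^2+(y_2+L)^2$ satisfies $\nabla\psi(\tau_i)=b_i$ for all $i$. Let
$$E(i,j):=\psi(\tau_j)-\psi(\tau_i)-b_i\cdot(\tau_j-\tau_i).$$
We have $E(i,j)\ge1$ for $i\ne j$. Indeed, $E(i,j)$ is at least the squared difference of the second coordinates of $\tau_i$ and $\tau_j$. These are distinct integers unless $i$ and $j$ are both vertices of $F$, in which case $E(i,j)=(i-j)^2$.

Put $\sigma:=\lceil4\ln n\rceil$ and $u_{ij}:=\sigma U(i,j)$. Define
$$\ln r_i:=\sigma\big(\psi(\tau_i)-z_i-b_i\cdot\tau_i\big),\qquad\ln\theta_j:=\sigma\big(c_j-\psi(\tau_j)\big).$$
Then $\theta_jr_iv_{ij}=e^{-\sigma E(i,j)}$, and so
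$$0\le R(x)-\sum_j\frac{x_j}{1+\sum_ix_iv_{ij}}\le n^2e^{-\sigma}\le1 .$$
Here $v_{ij}\ge n^2$ if $i\to j$, and $v_{ij}\le n^{-2}$ otherwise. If a largest independent set is offered, each of its terms in the sum is at least $1-1/n$. For any $x$, a term exceeds $1/n$ only if $j$ is active and has no active in-neighbor, as in Lemma~\ref{lem:revenue}. Hence $\iota(G_F)-1\le\cR^*\le\bar\cR\le\iota(G_F)+2$.

Revenues and weights can be rounded to rationals with polynomially many bits and relative error $1/n$. Since $\iota(G_F)\ge n/3$, the result follows from \eqref{eq:gap}.
\end{proof}

\section{Continuous Taste Distributions}\label{sec:smooth}

The hard instances above place their segments at carefully chosen points. We now let product $i$ have mean utility $z_i+\tau\cdot b_i$, where $\tau\in\mathbb R^D$ is random. The outside utility is zero, and a random intercept counts as one coordinate of $\tau$. The sum over segments in $R(x)$ becomes an expectation.

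We assume that $\tau$ can be sampled, that $\mathbb E\|\tau\|_2^2\le D$, and that $\tau$ has a density bounded by a constant $f_0$. An affine change of $\tau$ can be absorbed into $z_i$ and $b_i$. So the assumption covers all normal distributions. It also covers all log-concave distributions with known mean and covariance, because isotropic log-concave densities are bounded by a function of $D$ (Lov\'asz and Vempala, 2007). In this section $B:=2+\max_i(|z_i|+\|b_i\|_1)$.

\begin{theorem}\label{thm:smooth}
Fix $D$, $f_0$ and $\epsilon>0$. For any sets $\Theta_i$ and any cardinality limit, a randomized algorithm with running time polynomial in $n$ and $B$ finds, with probability at least $2/3$, a feasible $x$ with $R(x)\ge\OPT-\epsilon r_{\max}$.
\end{theorem}

\begin{proof}
It suffices to obtain an error of $O(\epsilon)r_{\max}$. Assume that $r_{\max}=1$ and that $1/\epsilon$ is an integer. By a constant we mean a number that depends only on $D$, $f_0$ and $\epsilon$.

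Let $\rho:=\lceil\sqrt{D/\epsilon}\rceil$. Then $\tau$ lies in the box $[-\rho,\rho]^D$ with probability at least $1-\epsilon$. Round revenues down to multiples of $\epsilon$, which we call \emph{levels}. Round each $b_i$ to the lattice $\frac{\epsilon}{D\rho}\mathbb Z^D$. Utilities in the box move by at most $\epsilon$, so $R(x)$ changes by $O(\epsilon)$ for every $x$.

A \emph{niche} $k$ consists of all products with a given level and a given lattice point $b_k$. Under $x$ it acts as one product, with attraction $v_k(\tau):=e^{\tau\cdot b_k}\sum_{i\in k}x_ie^{z_i}$. We first show that all but a constant number of niches can be removed from any $x$ at a loss of $O(\epsilon)$.

\emph{Choosing the niches.} Process the levels from lowest to highest. Let $T$ consist of the niches kept at lower levels and the outside option, for which $v_0=1$ and $b_0=0$. By induction, $|T|$ is bounded by a constant. For $p\in T$ consider the polyhedron
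$$P_p:=\{\tau: v_k(\tau)\le(|T|/\epsilon)\,v_p(\tau)\text{ for all offered niches $k$ of the current level}\}.$$
Tile the box by cubes of side $\eta$. With respect to $p$, a cube is \emph{exterior} if it misses $P_p$. It is \emph{interior} if all points within $\ell_\infty$-distance $\eta$ of it lie in $P_p$. Otherwise it is \emph{undecided}.

An undecided cube lies within $\ell_\infty$-distance $2\eta$ of the boundary of $P_p$. The part of the box within this distance of the boundary of a convex set has volume $O(\eta)$, uniformly over convex sets. (Such grid bounds are standard in learning convex sets; see Harms and Yoshida, 2022.) So we can choose a constant $\eta$ for which the cubes that are undecided for some $p\in T$ have total probability at most $\epsilon^2$.

For each $p$ and each exterior cube, Helly's theorem gives at most $D+1$ constraints of $P_p$ such that every point of the cube violates one of them. Keep the corresponding niches.

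For $\tau$ in an interior cube, move each coordinate by $\eta$ in the direction of the sign of $b_k-b_p$. The new point lies in $P_p$, so
$$v_k(\tau)\le(|T|/\epsilon)\,e^{-\eta\|b_k-b_p\|_1}\,v_p(\tau).$$
The niches of one level have distinct lattice points. Hence there is a constant $\rho'$ such that those with $\|b_k-b_p\|_1>\rho'$ have total attraction at most $\epsilon^2v_p(\tau)$. Keep every niche of the level that is within distance $\rho'$ of some $p\in T$, and remove all niches of the level that have not been kept. The number kept is bounded by a constant.

\emph{Bounding the loss.} There are at most $2/\epsilon$ levels. So with probability at least $1-3\epsilon$, $\tau$ lies in the box and in no undecided cube of any level. Fix such a $\tau$. At each level consider the $p\in T$ with the largest $v_p(\tau)$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] a kept niche of this level has attraction above $\epsilon^{-1}\sum_{p'\in T}v_{p'}(\tau)$;
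\item[(ii)] the removed niches of this level have total attraction at most $\epsilon^2v_p(\tau)$.
\end{enumerate}
The revenue at $\tau$ is an average of numbers in $[0,1]$, weighted by attractions. If (i) never holds, all removals together change this average by at most $2\epsilon$.

Otherwise consider the highest level at which (i) holds. Let $\mathcal A$ consist of its kept niches and all offered niches of higher levels. No other alternative has a higher revenue than a member of $\mathcal A$. So the original revenue is at most the average over $\mathcal A$. Adding the outside option and the kept niches of lower levels changes that average by at most $\epsilon$, by (i). Deleting the removed niches of higher levels then changes it by at most $2\epsilon$, by (ii). What remains is the new assortment. The expected loss is therefore at most $6\epsilon$.

\emph{The algorithm.} Setting to zero every $x_i<\epsilon e^{-\rho B-1}/n$ loses $O(\epsilon)$. Restricting the other $x_i$ to one point of $\Theta_i$ in each interval $[e^{-(l+1)\epsilon},e^{-l\epsilon}]$ also loses $O(\epsilon)$.

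For each niche, add its products one at a time. After each step, retain one partial solution for each support size and each interval $[e^{l\epsilon/n},e^{(l+1)\epsilon/n})$ containing the total weight $\sum x_ie^{z_i}$. The final list has polynomial length. For every restricted solution within the niche, it contains one with the same support size and a total weight within a factor $e^{\epsilon}$.

Enumerate all ways of choosing at most the above constant number of niches, with one list entry for each, that respect the cardinality limit. There are polynomially many candidates, and one of them is within $O(\epsilon)$ of optimal. By Hoeffding's inequality, $O(\log(nB))$ samples of $\tau$ estimate all their revenues to within $\epsilon$ with probability at least $2/3$. Return the candidate with the best estimate.
\end{proof}

The guarantee is multiplicative when $\OPT$ is at least a constant fraction of $r_{\max}$. The instances of Theorem~\ref{thm:hard}(a) have this property once their weights are normalized, since then $\cR^*\ge1/(3K)$ and $r_{\max}\le K^K$. So even the additive guarantee is NP-hard to obtain for general discrete tastes.

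\section{Concluding remarks}

For utilities and revenue ratios of moderate size, the approximability of assortment optimization under the LC-MNL changes abruptly between three and four attributes. With three, the firm can come arbitrarily close to the best traditional or refined assortment in quasi-polynomial time, however many segments there are. With four, no constant factor is possible, although normal and log-concave tastes still allow an additive scheme. Our algorithms rely on extensive enumeration and are not meant for direct use. Several questions remain: (1) whether the scheme for three attributes can be made polynomial; (2) the best exponent $\gamma$ for four attributes; (3) whether normal tastes admit a multiplicative scheme for all revenues; and (4) whether the classes of Lemma~\ref{lem:types} can speed up exact methods.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

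A. Adamaszek and A. Wiese. Approximation schemes for maximum weight independent set of rectangles. \emph{FOCS}, 2013.

P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science} 237, 2000.

A. Aouad, V. Farias, R. Levi and D. Segev. The approximability of assortment optimization under ranking preferences. \emph{Operations Research} 66, 2018.

S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM} 45, 1998.

G. Berbeglia, A. Flores and G. Gallego. The refined assortment optimization problem. arXiv:2102.03043, 2021.

G. Berbeglia and G. Joret. Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. \emph{Algorithmica} 82, 2020.

S. Berry, J. Levinsohn and A. Pakes. Automobile prices in market equilibrium. \emph{Econometrica} 63, 1995.

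P. Chalermsook, K. Elbassioni, D. Nanongkai and H. Sun. Geometric pricing: How low dimensionality helps in approximability. arXiv:1202.2840, 2012.

T. Chan and E. Grant. Exact algorithms and APX-hardness results for geometric packing and covering problems. \emph{Computational Geometry} 47, 2014.

A. D\'esir, V. Goyal and J. Zhang. Capacitated assortment optimization: Hardness and approximation. \emph{Operations Research} 70, 2022.

J. Feldman and H. Topaloglu. Capacitated assortment optimization under the multinomial logit model with nested consideration sets. \emph{Operations Research} 66, 2018.

M. Garey and D. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

S. Har-Peled. Quasi-polynomial time approximation scheme for sparse subsets of polygons. \emph{SoCG}, 2014.

N. Harms and Y. Yoshida. Downsampling for testing and learning in product distributions. \emph{ICALP}, 2022.

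D. Haussler and E. Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete \& Computational Geometry} 2, 1987.

N. Kallus and M. Udell. Dynamic assortment personalization in high dimensions. \emph{Operations Research} 68, 2020.

H. Khalid and B. Sturt. Assortment optimization and the sample average approximation. arXiv:2510.00850, 2025.

R. Lipton and R. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics} 36, 1979.

L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms} 30, 2007.

D. McFadden and K. Train. Mixed MNL models for discrete response. \emph{Journal of Applied Econometrics} 15, 2000.

N. Mustafa, R. Raman and S. Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. \emph{SIAM Journal on Computing} 44, 2015. See also arXiv:1403.0835.

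M. Pilipczuk, E. J. van Leeuwen and A. Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. arXiv:1807.07626, 2018.

P. Rusmevichientong, D. Shmoys, C. Tong and H. Topaloglu. Assortment optimization under the multinomial logit model with random choice parameters. \emph{Production and Operations Management} 23, 2014.

A. \c{S}en, A. Atamt\"urk and P. Kaminsky. A conic integer optimization approach to the constrained assortment problem under the mixed multinomial logit model. \emph{Operations Research} 66, 2018.

L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.

R. van de Geer and A. den Boer. Price optimization under the finite-mixture logit model. \emph{Management Science} 68, 2022.

H. Zhu, T. He and M. Tawarmalani. Optimal pricing under logit-based choice model. arXiv:2611.37009, 2026.

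}
\end{document}
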